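\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wh}{\widehat}
\newcommand{\vep}{\varepsilon}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\sloc}{\mathcal{S}_{loc}}
\newcommand{\lloc}{\mathcal{L}_{loc}}
\newcommand{\id}{\mathrm{ID}(\R)}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title[Subexponential densities without monotonicity]{Subexponential densities of infinitely divisible distributions without monotonicity}
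\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for an infinitely divisible distribution on the real line with a L\'evy density to have a subexponential density. No monotonicity, boundedness or moment assumption is made. In particular, we find the exact conditions under which subexponentiality of the density, subexponentiality of the L\'evy density and the tail equivalence of the two are equivalent. The key result is that an arbitrary infinitely divisible distribution is locally subexponential if and only if its L\'evy measure, restricted to $\{|x|>1\}$, is so. Examples show that the three properties need not be equivalent for an almost decreasing L\'evy density, which settles the case left open by Matsui, and that small jumps can destroy the equivalence even for a monotone one. Subexponentiality of the density passes to all convolution powers of a compound Poisson distribution, but not of a general infinitely divisible distribution.
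\end{abstract}
\maketitle

\section{Introduction}
Embrechts, Goldie and Veraverbeke \cite{EGV} proved that an infinitely divisible distribution on the half-line is subexponential exactly when its L\'evy measure is, and that the two tails are then equivalent. The two-sided case is due to Pakes \cite{Pakes}; see also Watanabe \cite{W08}. These theorems need no side conditions.

The corresponding results for densities are less complete. Watanabe and Yamamuro \cite{WY} settled the self-decomposable case. On the half-line, Shimura and Watanabe \cite{SW} dealt with compound Poisson distributions, and Watanabe \cite{W20} with distributions whose L\'evy density is long-tailed or whose characteristic function is integrable. Kaleta and Ponikowski \cite{KP} considered L\'evy densities on $\R^d$ that are comparable to a radial decreasing function. The closest work to ours is that of Matsui \cite{M}. For a density $f$ on $\R$ with L\'evy density $g$, he proved that three properties are equivalent: $f$ is subexponential and almost decreasing (al.d.); the right tail of $g$ is subexponential; $g$ is long-tailed and $f\sim g$. He assumed that $g$ is asymptotic to a non-increasing function (a.n.i.), that $g$ is bounded on $(1,\infty)$, and that the density of the small-jump part decays exponentially. He asked how far the a.n.i.\ condition can be weakened, and left open whether al.d.\ is enough \cite[Section 4]{M}.

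Similar restrictions appear for local subexponentiality. It was characterized in \cite{WY} when the left tail has an exponential moment, and by Matsui and Watanabe \cite{MW} under monotonic-type assumptions.

In this paper we remove these assumptions. Two points are essential. First, the negative large jumps must be kept: the relevant object is the restriction of the L\'evy measure to $\{|x|>1\}$, not to $(1,\infty)$. With this change the characterization of local subexponentiality holds for every infinitely divisible distribution on $\R$. Second, only two obstructions separate the local statement from the equivalence of the three properties. One is fast oscillation of $g$, and the other is a sequence of narrow peaks of $f$ caused by small jumps. Excluding them gives necessary and sufficient conditions, and we show that both obstructions occur. The first one occurs for an al.d.\ L\'evy density, so al.d.\ is not enough. We also characterize the subexponentiality of $f$ when $g$ is not long-tailed.

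Our method is to take vague limits of the translated and normalized L\'evy measure. We show that each limit $m$ produces the limit $\mu*m$ for the distribution $\mu$. Since $\wh\mu$ has no zeros, Wiener's theorem recovers $m$ from $\mu*m$. The use of Wiener's theorem for convolution roots is known from the work of Watanabe \cite{W19}. An equicontinuity argument then takes us from intervals to densities.

Section \ref{sec:pre} fixes the notation. The main results and the tools behind them are stated in Section \ref{sec:main}. Section \ref{sec:cp} treats the compound Poisson case, and Section \ref{sec:ex} contains three examples. The proofs are collected in Section \ref{sec:pf}.

\section{Preliminaries}\label{sec:pre}
The symbols $\sim$, $o$ and $O$ refer to $x\to\infty$, and $\Delta:=(0,1]$. Densities are determined only almost everywhere, and every assertion about a density is meant for a suitable version. Lebesgue measure is denoted by $\Leb$. For a measure $\eta$ and $A\ge1$, we write $\eta_A$ for the restriction of $\eta$ to $\{|x|>A\}$.

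\begin{definition}
(i) A measurable function $\alpha\ge0$ is long-tailed, written $\alpha\in\call$, if it is eventually positive and $\alpha(x+y)\sim\alpha(x)$ for each $y$.

(ii) A probability density $f$ on $\R$ is subexponential, written $f\in\cals$, if $f\in\call$ and $f^{*2}(x)\sim2f(x)$.

(iii) A distribution $F$ on $\R$ belongs to $\lloc$ if $F((x,x+h])\in\call$ for every $h>0$. It belongs to $\sloc$ if in addition $F^{*2}((x,x+h])\sim2F((x,x+h])$ for every $h>0$.
\end{definition}

An integrable function or a finite measure belongs to one of these classes if its normalization does. We write $f\in\cals_+$ if $f\one_{[0,\infty)}\in\cals$.

\begin{definition}
(i) A function $g\ge0$ is a.n.i.\ if $g\sim\alpha$ for some positive non-increasing $\alpha$. It is al.d.\ if there are $K$ and $x_0$ such that $g(x+y)\le Kg(x)$ for all $x>x_0$ and $y>0$.

(ii) A function $g\ge0$ satisfies condition (T) if for every $\vep>0$ there are $\delta>0$ and $x_0$ such that
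\[
 g(x+y)\le(1+\vep)g(x)\qquad\text{for all } x>x_0,\ 0\le y\le\delta .
\]
\end{definition}

Condition (T) is a one-sided Tauberian condition of Schmidt's type. It holds for every a.n.i.\ function and, by Lemma \ref{lem:known} (i), for every long-tailed function.

We write $\mu\in\id$ if $\mu$ is infinitely divisible on $\R$, so that
\[
 \wh\mu(z)=\exp\Big\{iaz-\tfrac12b^2z^2+\int_\R\big(e^{izy}-1-izy\one_{\{|y|\le1\}}\big)\nu(dy)\Big\}
\]
with $a\in\R$, $b\ge0$ and a L\'evy measure $\nu$. We assume $\nu((1,\infty))>0$, since otherwise the right tail of $\mu$ is light and none of the properties below holds. For a finite measure $\eta$, let $\CP(\eta)=e^{-\eta(\R)}\sum_{n\ge0}\eta^{*n}/n!$. For $r\ge1$, put $\lambda_r=\nu_r(\R)$, and let $\mu^{(r)}\in\id$ have the triplet $(a,b,\nu-\nu_r)$. Then
\begin{equation}\label{eq:fact}
 \mu=\mu^{(r)}*\CP(\nu_r),
\end{equation}
and $\int e^{\gamma|x|}\mu^{(r)}(dx)<\infty$ for all $\gamma>0$ \cite[Theorem 25.3]{Sato}.

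We denote by $f$ and $f^{(r)}$ the (unnormalized) densities of the absolutely continuous parts of $\mu$ and $\mu^{(r)}$. When $\nu(dx)=g(x)dx$, we put
\[
 g_*(x)=g(x)\one_{\{|x|>1\}},
\]
which is the density of $\nu_1$. In this case $\mu$ is absolutely continuous if $b>0$ or $\nu(\R)=\infty$ \cite[Theorem 27.7]{Sato}. Otherwise $\mu$ is a shifted compound Poisson distribution, and its singular part is one atom.

\section{Main results}\label{sec:main}
The first theorem is the equivalence of the three properties. It allows both $\nu(\R)<\infty$ and $\nu(\R)=\infty$.

\begin{theorem}\label{thm:main}
Let $\mu\in\id$ with $\nu(dx)=g(x)dx$. The following are equivalent.
\begin{align*}
(\mathrm{i})\quad& f\in\cals\ \text{and } g \text{ satisfies }(\mathrm{T}).\\
(\mathrm{ii})\quad& g_*\in\cals\ \text{and } f^{(r)}(x)=o(g(x))\text{ for every } r\ge1.\\
(\mathrm{iii})\quad& g\in\call\ \text{and } f(x)\sim g(x).
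\end{align*}
In $(\mathrm{ii})$ it suffices to take a single $r\ge1$ such that $g$ is bounded on $(r,\infty)$.
\end{theorem}

Neither (T) in (i) nor the condition on $f^{(r)}$ in (ii) can be omitted; see Examples \ref{ex:ald} and \ref{ex:peak}. The proof rests on the next theorem, in which $\nu$ is arbitrary.

\begin{theorem}\label{thm:loc}
Let $\mu\in\id$. The following are equivalent.
\begin{align*}
(\mathrm{i})\quad& \mu\in\sloc.\\
(\mathrm{ii})\quad& \nu_1\in\sloc.\\
(\mathrm{iii})\quad& \nu_1\in\lloc\ \text{and } \mu(x+\Delta)\sim\nu(x+\Delta).
\end{align*}
In this case $\mu^{*t}((x,x+h])\sim th\,\nu(x+\Delta)$ for all $t,h>0$.
\end{theorem}

We next characterize the property $f\in\cals$ by itself, without (T). An arbitrary $g$ may have high peaks far from the origin, and we treat these together with the small jumps. For $k\in\N$ put
\[
 g_k^\flat(x)=\begin{cases}0,&x<-k,\\ \min\{g(x),k\},&|x|\le k,\\ \min\{g(x),k\,\nu(x+\Delta)\},&x>k.\end{cases}
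\]
Define $\mu_k^\sharp\in\id$, with L\'evy density $g-g_k^\flat$, by $\mu=\mu_k^\sharp*\CP(g_k^\flat\,dx)$. When $\nu(\R)=\infty$ it has a density, which we denote by $f_k^\sharp$.

\begin{theorem}\label{thm:class}
Let $\mu\in\id$.

$(a)$ Suppose that $\int_\R|\wh\mu(z)|^\theta dz<\infty$ for some $\theta\in(0,1)$, as is the case when $b>0$. Then $f\in\cals$ if and only if $\nu_1\in\sloc$. Here $\nu$ need not have a density.

$(b)$ Suppose that $\nu(dx)=g(x)dx$ and $\nu(\R)=\infty$. Then $f\in\cals$ if and only if $\nu_1\in\sloc$ and
\begin{equation}\label{eq:rough}
 \sup_{k\in\N}\ \limsup_{x\to\infty}\frac{f_k^\sharp(x)}{\nu(x+\Delta)}<\infty .
\end{equation}

$(c)$ In $(b)$, suppose further that $g$ is al.d.\ or that $g(x)=O(\nu(x+\Delta))$. Take $r\ge1$ such that $g$ is bounded on $(r,\infty)$. Then \eqref{eq:rough} can be replaced by $f^{(r)}(x)=o(\nu(x+\Delta))$.

In each case $f\in\cals$ implies $f(x)\sim\nu(x+\Delta)$.
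\end{theorem}

Parts $(a)$ and $(b)$, together with Theorem \ref{thm:cp}, cover every $\mu\in\id$ with a L\'evy density. The condition on $f^{(r)}$ can often be read off from the triplet.

\begin{proposition}\label{prop:small}
Let $r\ge1$.

$(a)$ If $\int_\R|\wh\mu(z)|^\theta dz<\infty$ for some $\theta\in(0,1)$, then $\mu^{(r)}$ has a continuous density and $\sup_xe^{|x|}f^{(r)}(x)<\infty$.

$(b)$ If $b=0$, $\nu(dx)=g(x)dx$, $\int_{-1}^0|x|g(x)dx<\infty$ and $xg(x)$ is bounded on $(0,r]$, then $f^{(r)}(x)=O(e^{-x})$.
\end{proposition}

Under the standing assumptions of \cite[Theorem 3.2]{M} our results take the following form.

\begin{corollary}\label{cor:matsui}
Let $\nu(dx)=g(x)dx$ with $\nu(\R)=\infty$, and let $g$ be bounded on $(1,\infty)$. Suppose that $e^{\gamma x}f_0(x)\to0$ for some $\gamma>0$, where $f_0$ is $f^{(1)}$ for $a=b=0$.

$(a)$ We have
\[
 [\,f\in\cals\text{ and }g\text{ satisfies }(\mathrm T)\,]\ \Leftrightarrow\ g_*\in\cals\ \Leftrightarrow\ [\,g\in\call\text{ and }f\sim g\,].
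\]

$(b)$ If $g$ is al.d., then $g_*\in\cals\Leftrightarrow g_*\in\cals_+$, and
\[
 [\,f\in\cals_+\text{ and }f\text{ is al.d.}\,]\ \Leftrightarrow\ f\in\cals\ \Leftrightarrow\ \nu|_{(1,\infty)}\in\sloc .
\]
\end{corollary}

\begin{remark}
(i) Since a.n.i.\ implies both (T) and al.d., Corollary \ref{cor:matsui} contains \cite[Theorem 3.2]{M}. For an al.d.\ $g$, it shows that (T) is exactly what is needed to pass from $f\in\cals$ to $g_*\in\cals_+$.

(ii) On the half-line, Theorem \ref{thm:class} $(a)$ is known and holds even with $\theta=1$ \cite{W20}. On $\R$ it fails for $\theta=1$ (Example \ref{ex:peak}).

(iii) Like the assumption on $f_0$ in \cite{W20,M}, our conditions on $f^{(r)}$ and $f_k^\sharp$ involve auxiliary densities. We do not have a closed form for them in terms of $g$.
\end{remark}

\subsection{Known properties}
A \emph{weight} is a bounded long-tailed function $w:[0,\infty)\to(0,\infty)$ that is bounded away from zero on compact sets. For a measure $\eta$ we write $\eta\approx w$ if $\eta((x,x+h])\sim hw(x)$ for every $h>0$. Equivalently, $\eta(x+\cdot)/w(x)\to\Leb$ vaguely.

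\begin{lemma}\label{lem:known}
$(\mathrm{i})$ If $\alpha\in\call$, then $\alpha(x+y)/\alpha(x)\to1$ locally uniformly in $y$, and $e^{-\gamma x}=o(\alpha(x))$ for every $\gamma>0$. If $\alpha$ is also bounded or integrable near $+\infty$, then it agrees with a weight for large $x$. For every weight $w$ there is $C$ such that
\begin{equation}\label{eq:potter}
 w(s)\le Ce^{|s-t|/2}w(t),\qquad s,t\ge0 .
\end{equation}

$(\mathrm{ii})$ A finite measure $\eta$ is in $\lloc$ if and only if $\eta\approx w$ for some weight $w$.

$(\mathrm{iii})$ (Wiener) Let $u\in L^1(\R)$ have a Fourier transform without zeros. If $H$ is bounded and continuous and $u*H=0$, then $H=0$.
\end{lemma}

Part (i) follows from \cite[Theorems 1.2.1 and 1.5.6]{BGT} applied to $\alpha(\log\cdot)$. For (ii), additivity gives $\eta((x,x+h])\sim h\,\eta(x+\Delta)$ for rational $h$, and monotonicity in $h$ gives the rest (cf.\ \cite{WY}). For (iii) see \cite[Chapter 9]{Rudin}.

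Fix a weight $w$. For $A\ge1$, $x\ge0$ and a measure $\eta$ with $\eta_1$ finite, put
\[
 D_A(x)=\Big\{y:|y|>A,\ y\le\frac{x+1}2\Big\},\qquad
 \vep_A(\eta)=\sup_{x\ge0}\frac1{w(x)}\int_{D_A(x)}w(x-y)\,\eta(dy).
\]
Note that $x-y\ge\max\{0,(x-1)/2\}$ on $D_A(x)$. We call $\eta$, or its density, \emph{$w$-tight} if $\vep_A(\eta)\to0$ as $A\to\infty$. Replacing $\sup_{x\ge0}$ by $\limsup_{x\to\infty}$ gives the same notion, because for $x$ in a compact set the quotient is at most a constant times $\eta_A(\R)$. Tightness passes to smaller measures and is not affected by changing $\eta$ on a compact set. By \eqref{eq:potter}, it implies $\vep_A(\eta)<\infty$ for all $A\ge1$.

The next lemma is a variant of standard criteria; compare \cite[Chapter 4]{FKZ}, \cite[Lemma 3.1]{MW} and, for a similar uniform quantity, \cite{KP}.

\begin{lemma}\label{lem:crit}
Let $F$ be a finite measure with $F\approx w$. The following are equivalent.

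$(a)$ $F\in\sloc$.

$(b)$ $\lim_{A\to\infty}\limsup_{x\to\infty}F_A^{*2}(x+\Delta)/w(x)=0$.

$(c)$ $F$ is $w$-tight.

\noindent If $F$ has a density $u\sim w$, they are also equivalent to $u\in\cals$.
\end{lemma}

\subsection{New properties}
The following proposition is a principle of one big jump for L\'evy measures that need not be long-tailed.

\begin{proposition}[One big jump]\label{prop:jump}
Let $\mu\in\id$ and let $w$ be a weight. Suppose that $\nu(x+\Delta)=O(w(x))$ and that $\nu$ is $w$-tight. If $x_j\to\infty$ and $\nu_1(x_j+\cdot)/w(x_j)\to m$ vaguely, then $\sup_ym(y+\Delta)<\infty$ and
\[
 \mu(x_j+\cdot)/w(x_j)\to\mu*m\quad\text{vaguely}.
\]
\end{proposition}

To pass from intervals to points, we call a function $u$ \emph{flat} if
\[
 \lim_{\delta\downarrow0}\ \limsup_{x\to\infty}\ \sup_{0\le h\le\delta}\frac{|u(x+h)-u(x)|}{w(x)}=0 .
\]
Flat functions form a vector space, which contains every $u\sim w$. A measurable flat $u$ satisfies
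\begin{equation}\label{eq:avg}
 \lim_{\delta\downarrow0}\ \limsup_{x\to\infty}\frac1{w(x)}\Big|u(x)-\frac1\delta\int_x^{x+\delta}u(y)dy\Big|=0 .
\end{equation}
In particular, if $u$ is flat and $u(x)dx\approx w$, then $u\sim w$.

\begin{lemma}[Smoothing]\label{lem:flat}
Let $u_1,u_2\ge0$ be integrable, $w$-tight and $O(w)$. Then $u_1*u_2$ is flat.
\end{lemma}

\section{The compound Poisson case}\label{sec:cp}
In this section $b=0$, $\nu(dx)=g(x)dx$ and $\lambda:=\nu(\R)<\infty$. Up to a shift,
\begin{equation}\label{eq:cp}
 f=e^{-\lambda}\sum_{n\ge1}g^{*n}/n!.
\end{equation}
Since $g$ itself appears in this series, condition (T) becomes superfluous.

\begin{theorem}\label{thm:cp}
The property $f\in\cals$ is equivalent to each of $(\mathrm{ii})$ and $(\mathrm{iii})$ of Theorem \ref{thm:main}. If $xg(x)$ is bounded on $(0,r]$ for every $r$, in particular if $g$ is bounded, then
\[
 f\in\cals\ \Leftrightarrow\ g\in\cals\ \Leftrightarrow\ [\,g\in\call\text{ and }f(x)\sim g(x)\,].
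\]
\end{theorem}

Thus the al.d.\ condition can be deleted from all three assertions of \cite[Theorem 4.1]{M} once they are stated with $\cals$. This is consistent with \cite[Example 4.6]{M}, where $g\in\cals_+$ but $g\notin\cals$.

Let $f_t$ be the density of the absolutely continuous part of $\mu^{*t}$. The density version of Steutel's conjecture (see \cite{EGV}) asks whether $f\in\cals$ implies $f_t\in\cals$ for all $t>0$. In \cite[Section 4]{M} this was proved for bounded al.d.\ densities, and for general densities when $\lambda<\log2$ and $t$ is rational.

\begin{corollary}\label{cor:steutel}
In the compound Poisson case, $f\in\cals$ implies $f_t\in\cals$ and $f_t(x)\sim tf(x)$ for every $t>0$.
\end{corollary}

Example \ref{ex:peak} shows that this fails when $\nu(\R)=\infty$.

\section{Examples}\label{sec:ex}
In all three examples $a=b=0$ and $\nu(\R)=\infty$.

\begin{example}[The al.d.\ condition is not enough]\label{ex:ald}
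Let
\[
 g(x)=x^{-1}\one_{(0,1]}(x)+x^{-2}(2+\sin x^2)\one_{(1,\infty)}(x).
\]
Then $g$ is al.d.\ and bounded on $(1,\infty)$, and $f^{(1)}(x)=O(e^{-x})$ by Proposition \ref{prop:small} $(b)$. So the assumptions of Corollary \ref{cor:matsui} $(b)$ hold. Integration by parts gives $\nu\approx w$ with $w(x)=2(1+x)^{-2}$. Since $w(x-y)\le4w(x)$ on $D_A(x)$, the measure $\nu$ is $w$-tight, and $\nu_1\in\sloc$. Hence $f\in\cals$ and $f(x)\sim2x^{-2}$. But no version of $g$ is long-tailed, since such a version would satisfy $g\sim w$. Therefore a.n.i.\ cannot be replaced by al.d.\ in \cite[Theorem 3.2 $(a)$]{M}. An example with $f\in\cals$ and $g\notin\call$ in which $g$ is not al.d.\ was given in \cite{W20}.
\end{example}

\begin{example}[The left tail matters]\label{ex:left}
For $\beta>0$ let
\[
 g(x)=\begin{cases}x^{-2}\big(\cos^2(\log x)+x^{-1/4}\big),&x>1,\\ |x|^{-1},&0<|x|\le1,\\ |x|^{-1-\beta},&x<-1.\end{cases}
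\]
Here $g$ is not al.d., and the left tail has no exponential moment. We claim that $f\in\cals$ if and only if $\beta>1/4$.

Since $(\log g)'(x)\to0$, we have $g\in\call$. Let $w\sim g$ be a weight. By Theorem \ref{thm:main}, Proposition \ref{prop:small} $(b)$ and Lemma \ref{lem:crit}, $f\in\cals$ if and only if $\nu$ is $w$-tight. For large $x$ and $y\le(x+1)/2$,
\[
 |\cos\log(x-y)|\le|\cos\log x|+C\min\{1,|y|/x\},
\]
and hence $g(x-y)\le C(1+|y|^{1/4})g(x)$. This gives tightness for $\beta>1/4$. If $\beta\le1/4$ and $\cos\log x=0$, then
\[
 \int_{-3x}^{-x}g(x-y)g(y)dy\ge cx^{-2-\beta}\ge cg(x)
\]
with $c>0$ independent of $x$. So tightness fails.
\end{example}

\begin{example}[Peaks caused by small jumps]\label{ex:peak}
Let $m_1=2$, $M_k=m_1+\dots+m_k$ and $m_{k+1}=k^{-4}e^{2M_k}$. Then $m_{k+1}\ge m_k^2\ge2m_k$. Put
\[
 g(x)=(1+x)^{-3}\one_{(0,\infty)}(x)+\sum_{k\ge1}\frac{m_k^2}{2}\one_{(-2/m_k,0)}(x).
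\]
The $k$th summand has mass $m_k$, first moment $-1$ and second moment $4/(3m_k)$, so $g$ is a L\'evy density. It is monotone on each half-line, and $g_*\in\cals$. We claim that $\wh\mu$ is integrable and that
\[
 f_t\in\cals\quad\text{if and only if}\quad t>1 .
\]

Put $\psi(s)=1-s^{-1}\sin s$. Then $\psi(s)\ge\max\{0,1-1/s\}$ for $s>0$, and $\psi(s)\ge s^2/8$ for $0<s\le2$. Moreover,
\[
 -\log|\wh\mu(z)|\ge\sum_{j\ge1}m_j\psi(2z/m_j),\qquad z>0.
\]
For $m_k\le z\le m_k^2$, the $k$th term is at least $m_k/2$. For $m_k^2\le z\le m_{k+1}$, the first $k$ terms add up to at least $M_k-1$, and the next term is at least $z^2/(2m_{k+1})$. Hence
\[
 \int_2^\infty|\wh\mu(z)|dz\le\sum_km_k^2e^{-m_k/2}+C\sum_ke^{-M_k}m_{k+1}^{1/2}<\infty,
\]
because $e^{-M_k}m_{k+1}^{1/2}=k^{-2}$. For $t>1$, Theorem \ref{thm:class} $(a)$ with $\theta=1/t$ now gives $f_t\in\cals$.

Let $t\le1$. Then $\mu^{*t}$ is the law of an independent sum $Y+\sum_jZ_j$. Here $Y$ comes from the positive jumps and has an atom of mass $e^{-t/2}$ at some point $y_t$. The variable $Z_j$ comes from the $j$th summand of $g$. It has mean $0$ and variance $4t/(3m_j)$, and it equals $t$ with probability $e^{-tm_j}$. The variance of $\sum_{j>k}Z_j$ is at most $3/m_{k+1}$. By Chebyshev's inequality, the interval with centre $y_t+tk$ and length $6m_{k+1}^{-1/2}=6k^2e^{-M_k}$ has $\mu^{*t}$-mass at least $\frac23e^{-1/2}e^{-M_k}$. So the essential supremum of $f_t$ on this interval is at least $ck^{-2}$ with $c>0$. Since $f_t\in\cals$ would imply $f_t(x)\sim tx^{-3}$, we conclude that $f_t\notin\cals$.

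In particular, $f$ is bounded and continuous, $g$ is a.n.i., $g_*\in\cals$ and $f^{*2}\in\cals$, but $f\notin\cals$.
\end{example}

\section{Proofs}\label{sec:pf}
We begin with the auxiliary results. Then we prove Theorem \ref{thm:loc}, and finally the results on densities. The letter $C$ denotes constants that may change from line to line.

\subsection{Proofs for auxiliary results in Section \ref{sec:main}}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
We may assume $F(\R)=1$. For $x>2A$ and $J=(0,h]$,
\[
 F^{*2}(x+J)=2\int_{|y|\le A}F(x-y+J)F(dy)+F_A^{*2}(x+J).
\]
The first term is $(2F([-A,A])+o(1))hw(x)$. Since $J$ is covered by finitely many translates of $\Delta$, this proves $(a)\Leftrightarrow(b)$.

If two numbers have their sum in $x+\Delta$, the smaller one is at most $(x+1)/2$. Hence for $x>2A+1$,
\[
 Q(x)\le F_A^{*2}(x+\Delta)\le2Q(x),\qquad Q(x):=\int_{D_A(x)}F(x-y+\Delta)F(dy).
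\]
As $F(x-y+\Delta)\sim w(x-y)$ uniformly in $y\in D_A(x)$, we get $(b)\Leftrightarrow(c)$. If $F$ has a density $u\sim w$, the same two displays hold with values of densities in place of masses of intervals. They show that $u\in\cals$ is equivalent to $(c)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jump}]
Choose $K$ with $\nu_1(x+\Delta)\le Kw(x)$ for all $x\ge0$. Take $A$ so large that $\vep_A:=\vep_A(\nu)\le1/2$. We first show that
\begin{equation}\label{eq:kesten}
 \nu_A^{*n}(x+\Delta)\le K\,n!\,\vep_A^{\,n-1}w(x),\qquad x\ge0,\ n\ge1 .
\end{equation}
The case $n=1$ is clear. If $n\ge2$ numbers have their sum in $x+\Delta$, the smallest is at most $(x+1)/n\le(x+1)/2$. Therefore
\[
 \nu_A^{*n}(x+\Delta)\le n\int_{D_A(x)}\nu_A^{*(n-1)}(x-y+\Delta)\,\nu(dy).
\]
Since $x-y\ge0$ on $D_A(x)$, \eqref{eq:kesten} follows by induction. Put $R_A=\sum_{n\ge2}\nu_A^{*n}/n!$. By \eqref{eq:fact} and \eqref{eq:kesten},
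\begin{equation}\label{eq:three}
 e^{\lambda_A}\mu=\mu^{(A)}+\mu^{(A)}*\nu_A+\mu^{(A)}*R_A,
\end{equation}
and $R_A(x+\Delta)\le2K\vep_Aw(x)$ for $x\ge0$.

Let $\varphi\ge0$ be continuous with support in $[-L,L]$, and write $\varphi[\eta](x)=\int\varphi(y-x)\eta(dy)$. Then $\varphi[\eta*\zeta](x)=\int\varphi[\eta](x-u)\zeta(du)$. If $\eta$ is finite and $\eta(x+\Delta)=O(w(x))$, then $\varphi[\eta](s)\le C\|\varphi\|_\infty w(\max\{s,0\})$ for all $s\in\R$. By \eqref{eq:potter},
\begin{equation}\label{eq:dom}
 \varphi[\eta](x-u)\le C\|\varphi\|_\infty e^{|u|/2}w(x),\qquad x\ge0,\ u\in\R,
\end{equation}
where $C$ depends only on $\eta$, $w$ and $L$. Put $K_\varphi=K(2L+2)\|\varphi\|_\infty$. For each fixed $u$,
\[
 \lim_j\frac{\varphi[\nu_A](x_j-u)}{w(x_j)}=\varphi[m](-u)\le K_\varphi,\qquad
 \limsup_j\frac{\varphi[R_A](x_j-u)}{w(x_j)}\le2K_\varphi\vep_A .
\]
The first relation shows that $\sup_ym(y+\Delta)<\infty$.

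The measure $\mu^{(A)}$ has all exponential moments. Hence $\varphi[\mu^{(A)}](x)=o(w(x))$, and by \eqref{eq:dom} we may integrate both relations against $\mu^{(A)}(du)$, using dominated convergence and Fatou's lemma. Then \eqref{eq:three} gives
\[
 \limsup_j\Big|e^{\lambda_A}\frac{\varphi[\mu](x_j)}{w(x_j)}-\int\varphi[m](-u)\,\mu^{(A)}(du)\Big|\le2K_\varphi\vep_A .
\]
Let $A\to\infty$. Then $\lambda_A\to0$, $\vep_A\to0$, and $\mu^{(A)}\to\mu$ in total variation by \eqref{eq:fact}. Since $\varphi[m]$ is bounded, we obtain $\varphi[\mu](x_j)/w(x_j)\to\int\varphi\,d(\mu*m)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Put $v_i=u_i\one_{[-A,A]}$. For $x>2A$,
\[
 u_1*u_2(x)=u_1*v_2(x)+u_2*v_1(x)+\int_{|y|>A,\,|x-y|>A}u_1(x-y)u_2(y)dy .
\]
Split the last integral at $y=x/2$. For large $x$ it is at most $C(\vep_A(u_1dy)+\vep_A(u_2dy))w(x)$, with $C$ independent of $A$. For $0\le h\le1$ and large $x$,
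\[
 |u_1*v_2(x+h)-u_1*v_2(x)|\le Cw(x)\,\|v_2(\cdot+h)-v_2\|_{L^1}.
\]
Translation is continuous in $L^1$, so $u_1*v_2$ is flat, and likewise $u_2*v_1$. Now let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
$(a)$ We use exponential tilting, as in \cite{W20}. For $\sigma=\pm1$, the Fourier transform of the finite measure $e^{\sigma x}\mu^{(r)}(dx)$ has modulus
\[
 C\exp\Big\{-\tfrac12b^2z^2-\int_{|y|\le r}(1-\cos zy)e^{\sigma y}\nu(dy)\Big\}.
\]
Choose $\delta\in(0,1)$ with $e^{-\delta}\ge\theta$. The integral is at least
\[
 \theta\int_\R(1-\cos zy)\nu(dy)-2\nu(\{|y|>\delta\}).
\]
So the modulus is at most $C|\wh\mu(z)|^\theta$. By Fourier inversion, $e^{\sigma x}\mu^{(r)}(dx)$ has a bounded continuous density.

$(b)$ A shift $\eta$ of $\mu^{(r)}$ satisfies $\wh\eta(z)=\exp\int_{-r}^r(e^{izy}-1)g(y)dy$. Differentiating in $z$, we see that $x\,\eta(dx)$ is the convolution of $\eta$ with the integrable function $yg(y)\one_{\{|y|\le r\}}$. Hence its density is at most $C\eta([x-r,x])=O(e^{-x})$.
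\end{proof}

\subsection{Proof of Theorem \ref{thm:loc}}
Choose $c\in\N$ with $\mu([-c,c])>1/2$ and $\mu^{(1)}([-c,c])>0$, and put $I=(-c,c+1]$. Let $\pi$ be the restriction of $e^{-\lambda_1}\mu^{(1)}$ to $[-c,c]$, and let $\kappa=\pi(\R)>0$. By \eqref{eq:fact} we have $\pi*\nu_1\le\mu$. Consequently,
\begin{equation}\label{eq:lower}
 \kappa\,\nu_1(x+\Delta)\le\mu(x+I),\qquad \kappa\,\nu_1*\mu(x+\Delta)\le\mu^{*2}(x+I).
\end{equation}

\medskip\noindent{\bf (ii) implies (i) and (iii).}
Take a weight $w$ with $\nu_1\approx w$. By Lemma \ref{lem:crit}, $\nu$ is $w$-tight. Proposition \ref{prop:jump} applies to $\mu^{*t}$, with $m=t\,\Leb$, along every sequence $x_j\to\infty$. Thus $\mu^{*t}\approx tw$ for all $t>0$. This is the last assertion of the theorem, and the cases $t=1,2$ give (i) and (iii).

\medskip\noindent{\bf (iii) implies (ii).}
Take a weight $w$ with $\nu_1\approx w$. Then $\mu(x+I)\sim|I|w(x)$, where $|I|=2c+1$. For large $A$ we have $\mu^{(A)}([-c,c])\ge1/2$, and so \eqref{eq:fact} gives
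\[
 e^{\lambda_A}\mu(x+I)\ge\mu^{(A)}*\nu_A(x+I)+\tfrac14\nu_A^{*2}(x+\Delta).
\]
By Fatou's lemma, $\liminf_{x}\mu^{(A)}*\nu_A(x+I)/w(x)\ge|I|$. Hence
\[
 \limsup_{x\to\infty}\nu_A^{*2}(x+\Delta)/w(x)\le4|I|(e^{\lambda_A}-1).
\]
The right side tends to $0$ as $A\to\infty$, and Lemma \ref{lem:crit} yields (ii).

\medskip\noindent{\bf (i) implies (ii).}
Take a weight $w$ with $\mu\approx w$. By Lemma \ref{lem:crit}, $\mu$ is $w$-tight, and by \eqref{eq:lower}, $\nu(x+\Delta)=O(w(x))$. Let $A\ge c+1$ and $x\ge0$. If $y\in D_A(x)$ and $|u|\le c$, then $y+u\in D_{A-c}(x+2c)$, and $w(x-y)\le Cw(x+2c-y-u)$ by \eqref{eq:potter}. Integrate with respect to $\pi(du)\nu(dy)$ and use $\pi*\nu_1\le\mu$. This gives
\begin{align*}
 \kappa\int_{D_A(x)}w(x-y)\nu(dy)&\le C\int_{D_{A-c}(x+2c)}w(x+2c-z)\mu(dz)\\
 &\le C\vep_{A-c}(\mu)\,w(x),
\end{align*}
with $C$ independent of $A$ and $x$. So $\nu$ is $w$-tight.

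The measures $\nu_1(x+\cdot)/w(x)$, $x\ge0$, are uniformly bounded on each compact set, hence vaguely relatively compact. Let $m$ be a limit along some $x_j\to\infty$. Proposition \ref{prop:jump} and $\mu\approx w$ give $\mu*m=\Leb$. For a continuous $\varphi$ with compact support, put
\[
 H(x)=\int\varphi(y-x)m(dy)-\int\varphi(y)dy .
\]
Then $H$ is bounded and continuous, and $H*\mu=0$. Let $u$ be the convolution of $\mu$ with a Gaussian density. Then $u*H=0$, and $\wh u$ has no zeros because $\mu\in\id$. By Lemma \ref{lem:known} (iii), $H=0$. Thus every limit $m$ equals $\Leb$, that is, $\nu_1\approx w$. Now Lemma \ref{lem:crit} gives (ii). \qed

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:class}}
In this subsection $\mu$ differs from $f(x)dx$ by at most one atom. Lemma \ref{lem:crit} shows that $f\in\cals$ if and only if $f\in\call$ and $\mu\in\sloc$. Also, $f\in\call$ implies $f(x)\sim\mu(x+\Delta)$. By Theorem \ref{thm:loc}, therefore,
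\begin{equation}\label{eq:star}
 f\in\cals\quad\Leftrightarrow\quad\nu_1\in\sloc\ \text{ and }\ f(x)\sim\nu(x+\Delta).
\end{equation}
Whenever $\nu_1\in\sloc$, we let $w$ be a weight with $w(x)\sim\nu(x+\Delta)$. Then $\nu\approx w$, $\mu\approx w$, $\mu^{*2}\approx2w$, and both $\nu$ and $\mu$ are $w$-tight. We need two lemmas.

\begin{lemma}\label{lem:tame}
Let $\nu(dx)=g(x)dx$ and $\nu_1\in\sloc$. Let $g^\flat$ be a bounded function that vanishes near $-\infty$ and satisfies $0\le g^\flat\le g$ and $g^\flat=O(w)$. Put $\nu^\flat(dx)=g^\flat(x)dx$ and $\lambda^\flat=\nu^\flat(\R)$. Write $\mu=\mu^\sharp*\CP(\nu^\flat)$, and let $f^\sharp$ be the density of the absolutely continuous part of $\mu^\sharp$. Then
\[
 f=e^{-\lambda^\flat}f^\sharp+s\qquad\text{with}\quad0\le s=O(w).
\]
If $f^\sharp=O(w)$, and if either $\mu$ is absolutely continuous or $g^\flat\sim w$, then $s$ is flat.
\end{lemma}

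\begin{proof}
We have $\mu=e^{-\lambda^\flat}\mu^\sharp+\nu^\flat*\rho$, where
\[
 \rho=e^{-\lambda^\flat}\mu^\sharp*\sum_{n\ge0}\frac{(\nu^\flat)^{*n}}{(n+1)!}\le\mu .
\]
So $s=g^\flat*\rho$. There is $N$ such that $g^\flat(y)\le C(\one_{[-N,N]}(y)+\nu_1(y+\Delta))$ for all $y$. By \eqref{eq:lower},
\[
 s(x)\le C\mu([x-N,x+N])+C\,\nu_1*\mu(x+\Delta)=O(w(x)).
\]
Now let $f^\sharp=O(w)$, so that $f=O(w)$. Since $\rho\le\mu$, we can write $\rho=p\delta_d+q(x)dx$ with $q\le f$, where $p=0$ if $\mu$ is absolutely continuous. Then $s=pg^\flat(\cdot-d)+g^\flat*q$. The second term is flat by Lemma \ref{lem:flat}. The first term vanishes if $p=0$, and it is flat if $g^\flat\sim w$.
\end{proof}

\begin{lemma}\label{lem:red}
Let $\nu(dx)=g(x)dx$ and $\nu_1\in\sloc$, and let $g$ be bounded on $(r,\infty)$, $r\ge1$. Suppose either that $g\sim w$, or that $g=O(w)$ and $\mu$ is absolutely continuous. Then $f\sim w$ if and only if $f^{(r)}=o(w)$.
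\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:tame} with $g^\flat=g\one_{(r,\infty)}$. Then $\mu^\sharp=\mu^{(r)}*\CP(\nu^-)$, where $\nu^-$ is the restriction of $\nu$ to $(-\infty,-r)$.

We first show that $f^\sharp=o(w)$ if and only if $f^{(r)}=o(w)$. One direction follows from $f^\sharp\ge e^{-\lambda_r}f^{(r)}$. Conversely, let $f^{(r)}=o(w)$ and $\delta>0$. Choose $X>0$ with $\mu^{(r)}(dx)\le\delta w(x)dx$ on $(X,\infty)$. For $x>X$ and $y<-r$ we have $x-y>X$ and $y\in D_r(x)$. By induction on $n$,
\[
 \mu^{(r)}*(\nu^-)^{*n}(dx)\le\delta\,\vep_r(\nu)^nw(x)dx\quad\text{on }(X,\infty).
\]
Hence $f^\sharp\le\delta e^{\vep_r(\nu)}w$ on $(X,\infty)$, and $f^\sharp=o(w)$.

It remains to show that $f\sim w$ if and only if $f^\sharp=o(w)$. Each of these conditions implies $f^\sharp=O(w)$, so that $s$ is flat. The L\'evy measure of $\mu^\sharp$ is $w$-tight and vanishes on $(r,\infty)$. Proposition \ref{prop:jump} with $m=0$ gives $\mu^\sharp(x+\Delta)=o(w(x))$. Since $\mu\approx w$, it follows that $s(x)dx\approx w$, and so $s\sim w$ by \eqref{eq:avg}. Thus $f=e^{-\lambda^\flat}f^\sharp+(1+o(1))w$, which proves the claim.
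\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf (i) implies (iii).} By \eqref{eq:star}, $\nu\approx w$ and $f\sim w$. With $\vep$ and $\delta$ as in (T), we have for large $x$
\[
 \frac{\nu((x,x+\delta])}{(1+\vep)\delta}\le g(x)\le\frac{(1+\vep)\,\nu((x-\delta,x])}{\delta}.
\]
Since $\vep$ is arbitrary, $g\sim w\sim f$.

\medskip\noindent{\bf (iii) implies (i) and (ii).} Condition (iii) of Theorem \ref{thm:loc} holds, so $\nu_1\in\sloc$ and $f\sim g\sim w$. Then $f\in\cals$ by \eqref{eq:star}, $g_*\in\cals$ by Lemma \ref{lem:crit}, and (T) holds because $g\in\call$. For all large $r$ the function $g$ is bounded on $(r,\infty)$, and Lemma \ref{lem:red} gives $f^{(r)}=o(g)$. Smaller values of $r$ are covered by $f^{(r')}\le e^{\lambda_1}f^{(r)}$ for $1\le r'\le r$.

\medskip\noindent{\bf (ii) implies (iii).} Since $g_*\in\cals$, we have $\nu_1\in\sloc$ and $g\sim w$. In particular $g$ is bounded on some half-line $(r,\infty)$. If $f^{(r)}=o(g)$ for one such $r$, then Lemma \ref{lem:red} gives $f\sim g$.
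\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
By \eqref{eq:star}, we may assume $\nu_1\in\sloc$, and we must decide when $f\sim w$.

$(a)$ Let $\zeta=\CP(\nu_1)$. Then $\zeta\approx w$ by Theorem \ref{thm:loc}, and $f=f^{(1)}*\zeta$. By Proposition \ref{prop:small} $(a)$ and a partition of unity, we can write $f^{(1)}(-y)=\sum_{j\in\mathbb Z}\varphi_j(y-j)$. Here each $\varphi_j\ge0$ is continuous, has support in $[-1,1]$ and satisfies $\|\varphi_j\|_\infty\le Ce^{-|j|}$. Thus
\[
 \frac{f(x)}{w(x)}=\sum_{j\in\mathbb Z}\frac{\varphi_j[\zeta](x+j)}{w(x)} .
\]
The $j$th term tends to $\int\varphi_j(y)dy$, and by \eqref{eq:dom} it is at most $Ce^{-|j|/2}$. So the sum tends to $\int f^{(1)}(y)dy=1$.

$(b)$ Lemma \ref{lem:tame} applies to $g_k^\flat$ and gives $f=e^{-\lambda_k^\flat}f_k^\sharp+s_k$. Since $\nu(\R)=\infty$, we have $\lambda_k^\flat\ge\int_{-k}^k\min\{g(x),k\}dx\to\infty$.

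Suppose that the supremum in \eqref{eq:rough} is $B<\infty$. Then each $s_k$ is flat. For fixed $\delta>0$, the average of $f$ over $[x,x+\delta]$ is asymptotic to $w(x)$. Both $f_k^\sharp(x)$ and its average over this interval lie between $0$ and $(B+o(1))w(x)$. Applying \eqref{eq:avg} to $s_k$, we obtain
\[
 \limsup_{x\to\infty}|f(x)/w(x)-1|\le Be^{-\lambda_k^\flat}.
\]
Letting $k\to\infty$ gives $f\sim w$.

Conversely, let $f\sim w$. Then $f_k^\sharp=O(w)$, so $s_k$ is flat, and hence so is $f_k^\sharp=e^{\lambda_k^\flat}(f-s_k)$. The L\'evy measure of $\mu_k^\sharp$ is at most $\nu$. Therefore every sequence tending to infinity has a subsequence along which Proposition \ref{prop:jump} applies to $\mu_k^\sharp$ with some $m\le\Leb$. Since $\mu_k^\sharp*m\le\Leb$, we get
\[
 \limsup_{x\to\infty}\mu_k^\sharp([x,x+\delta])/w(x)\le\delta\qquad\text{for every }\delta>0 .
\]
By \eqref{eq:avg}, $\limsup_xf_k^\sharp(x)/w(x)\le1$ for every $k$. This proves \eqref{eq:rough}.

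$(c)$ If $g$ is al.d., then $g(x)\le K\nu((x-1,x])$ for large $x$. So $g=O(w)$ in both cases, and Lemma \ref{lem:red} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matsui}]
If $b=0$, then $f^{(1)}$ is a shift of $f_0$. If $b>0$, then Proposition \ref{prop:small} $(a)$ applies. In both cases $f^{(1)}=o(w)$ for every weight $w$. So $(a)$ follows from Theorem \ref{thm:main} with $r=1$.

For $(b)$, Theorem \ref{thm:class} $(c)$ shows that $f\in\cals$ if and only if $\nu_1\in\sloc$, and then $f(x)\sim\nu(x+\Delta)$. The function $\nu(x+\Delta)$ is al.d.\ because $g$ is. If a weight $w$ is al.d., then for large $x$
\[
 \int_{y<-A}w(x-y)\eta(dy)\le Kw(x)\,\eta((-\infty,-A)).
\]
So the $w$-tightness of $\eta$ depends only on its restriction to $(1,\infty)$. All the assertions now follow from Lemma \ref{lem:crit}.
\end{proof}

\subsection{Proofs for Section \ref{sec:cp}}
A shift of $\mu$ affects none of the assertions, so we assume \eqref{eq:cp}.

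\begin{proof}[Proof of Theorem \ref{thm:cp}]
Let $f\in\cals$. By \eqref{eq:star}, $f\sim w$ and $\nu\approx w$. Write
\[
 f=e^{-\lambda}g+g*q,\qquad q=e^{-\lambda}\sum_{n\ge1}\frac{g^{*n}}{(n+1)!}.
\]
Since $q\le f$ and $g\le e^\lambda f$, both $q$ and $g$ are $w$-tight and $O(w)$. By Lemma \ref{lem:flat}, $g*q$ is flat. Hence $g=e^\lambda(f-g*q)$ is flat, and $g\sim w$ by \eqref{eq:avg}. So $g$ satisfies (T), and Theorem \ref{thm:main} gives the first assertion. The second follows from Proposition \ref{prop:small} $(b)$, since $g\in\cals\Leftrightarrow g_*\in\cals$ by Lemma \ref{lem:crit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:steutel}]
By Theorem \ref{thm:cp}, $g_*\in\cals$, $f\sim g\sim w$ and $f^{(r)}=o(w)$ for all $r\ge1$. By Theorem \ref{thm:main} applied to $\mu^{*t}$, it suffices to show that $(\mu^{(r)})^{*t}$ has a density that is $o(w)$ near $+\infty$.

For $t\le1$ this follows from $(\mu^{(r)})^{*t}\le e^\lambda\mu^{(r)}$. Next suppose that $\eta=(\mu^{(r)})^{*t}$ has a density $u=o(w)$ near $+\infty$. By \eqref{eq:potter}, the density of $\eta^{*2}$ at large $x$ is at most
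\[
 2\int_{y\le x/2}u(x-y)\eta(dy)\le o(1)\,w(x)\int e^{|y|/2}\eta(dy)=o(w(x)).
\]
So the property passes from $t$ to $2t$, and it holds for all $t>0$.
\end{proof}

\end{document}
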